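\documentclass[12pt,UKenglish]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[Monochromatic paths and ranks]{Monochromatic Paths and a Linear-Algebraic Proof of Norine's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\v{z}avoronok proved that an antipodal $2$-edge-colouring has a monochromatic path between antipodal vertices in two settings: simply connected, centrally symmetric simplicial complexes, and hypercubes with few unresolved squares. We give short proofs of both results. For complexes, we count certain edges of one closed walk modulo $2$. For hypercubes, we bound the rank of one matrix over $\F$ in two ways. The latter argument needs no assumption on the squares, so it is also a new, elementary proof of Norine's conjecture, which was recently settled by Wu and Yang.
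\end{abstract}

\maketitle

\section{Introduction}

Norine's conjecture is a statement about connectivity in symmetrically coloured hypercubes. The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and its edges join the pairs at Hamming distance one. The \emph{antipode} $\tau(v)$ of a vertex $v$ is obtained by changing all its coordinates. A red--blue colouring of the edges is \emph{antipodal} if $\tau$ changes the colour of every edge, and an \emph{antipodal path} is a path from a vertex to its antipode. In 2008, Norine~\cite{Norine} asked whether, for $n\ge2$, every antipodal colouring of $Q_n$ has a monochromatic antipodal path.

Dimensions up to $8$ were settled in a series of papers by Feder and Subi~\cite{FS}, West and Wise~\cite{WW}, Frankston and Scheinerman~\cite{FrS}, and Kirchweger, Peitl, Subercaseaux and Szeider~\cite{KPSS}. D\v{z}avoronok~\cite{Dz} proved an analogue for simplicial complexes and used the same topological method on cube colourings with few obstructing squares. Wu and Yang~\cite{WY} then proved the whole conjecture, by means of a Borsuk--Ulam theorem for chain complexes. Djaljapayan~\cite{Dj} turned their argument into a count of intersections between convex hulls and generic subspaces, which is the simplest previous proof that we know of.

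\subsection*{Preliminaries}
Simplicial complexes are finite, and $|\Delta|$ is the geometric realisation of $\Delta$. A complex is \emph{centrally symmetric} if it comes with a simplicial involution $\tau$ such that $v$ and $\tau(v)$ never lie in a common simplex. Antipodal colourings and paths in its $1$-skeleton are defined as for the cube.

Both proofs start from the component labelling of~\cite{Dz}, which is also used in~\cite{WY,Dj}. Take an antipodal colouring, of a complex or of a cube, with no monochromatic antipodal path. Number the red components, isolated vertices included, from $1$ to $m$. Let $r(v)$ be the number of the component containing $v$, and put $b(v)=r(\tau(v))$. Then
\begin{align}
 &r(v)\ne b(v) &&\text{for every vertex }v,\label{eq:vertex}\\
 &r(u)=r(v)\ \text{ or }\ b(u)=b(v) &&\text{for every edge }uv.\label{eq:edge}
\end{align}
Indeed, \eqref{eq:vertex} says that no red path joins $v$ to $\tau(v)$. For \eqref{eq:edge}, a red edge preserves $r$, while a blue edge preserves $b$ because its image under $\tau$ is red.

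\subsection*{Our contribution}
We give simpler proofs of the three theorems of~\cite{Dz}. The first of them is the criterion for simplicial complexes.

\begin{theorem}[D\v{z}avoronok~\cite{Dz}]\label{thm:complex}
If a centrally symmetric simplicial complex $\Delta$ has a simply connected realisation, then each antipodal colouring of its $1$-skeleton has a monochromatic antipodal path.
\end{theorem}

The original proof builds an equivariant map to the circle and lifts it to the real line. We keep its observation that every triangle lies in a monochromatic component, and replace the map by a count of the red edges along which $r-b$ changes sign.

The other two theorems concern the cube. We obtain them by proving the full conjecture directly.

\begin{theorem}[Wu and Yang~\cite{WY}]\label{thm:cube}
For $n\ge2$, each antipodal colouring of $Q_n$ has a monochromatic antipodal path.
\end{theorem}

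Here is the idea. Over $\F$, let $A$ be the adjacency matrix of $Q_n$ and let $T$ be the permutation matrix of $\tau$. We may take $n$ odd, and then two explicit vectors in the kernel show that $\rank(A+T)<2^{n-1}$. On the other hand, a labelling satisfying \eqref{eq:vertex} and \eqref{eq:edge} lets us repeatedly factor out a pair of $A$-invariant subspaces that are exchanged by $T$. This forces $\rank(A+T)\ge2^{n-1}$.

Following~\cite{Dz}, call a $4$-cycle of $Q_n$ an \emph{unresolved square} if neither of its two pairs of opposite vertices is joined by a monochromatic path in $Q_n$. The two hypercube theorems of that paper are the following special case of Theorem~\ref{thm:cube}.

\begin{corollary}[D\v{z}avoronok~\cite{Dz}]\label{cor:squares}
For $n\ge3$, an antipodal colouring of $Q_n$ has a monochromatic antipodal path whenever the number of unresolved squares is zero or, more generally, less than $3\cdot2^{n-2}$.
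\end{corollary}

Beyond the labelling, all that our proof of Theorem~\ref{thm:cube} takes from~\cite{WY,Dj} is the device of adding a dummy coordinate. It uses no topology, convexity or general position, and no sums over faces or monotone paths. It also avoids the test complex and the two averaging arguments that give Corollary~\ref{cor:squares} in~\cite{Dz}.

Some of the ingredients have appeared in other contexts. The exact rank of $A+T$ was found by Couvreur, Delfosse and Z\'emor~\cite{CDZ} in their study of quantum codes; we prove the weaker bound that we need. The use of a cube matrix with scalar square recalls Huang's proof of the sensitivity conjecture~\cite{Huang}. Condition~(c) of Proposition~\ref{prop:lower} has the form of Connes's order-zero and order-one conditions for real spectral triples~\cite{Connes}. No result of these three papers is needed below.

\section{Monochromatic paths in simplicial complexes}

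This section proves Theorem~\ref{thm:complex}. Its only topological input is the vanishing of the first homology of a simply connected space~\cite[Theorems~2.27 and~2A.1]{Hatcher}, in the following form.

\begin{lemma}\label{lem:homology}
If $|\Delta|$ is simply connected, then the $1$-skeleton of $\Delta$ is connected, and the sum modulo $2$ of the edges of any closed walk is a sum of boundaries of $2$-simplices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose that there is no monochromatic antipodal path, and take the labels $r$ and $b$ defined above. By \eqref{eq:vertex}, the function $r-b$ is never zero. Call an edge \emph{crossing} if $r-b$ has opposite signs at its ends.

Consider a $2$-simplex. It has zero or two crossing edges. Two of its three edges share a colour, so $r$ or $b$ is constant on its vertices. If $r$ is constant, then a blue edge of the simplex preserves both labels, so its crossing edges are all red. Likewise, if $b$ is constant, they are all blue. Thus every $2$-simplex has an even number of red crossing edges. By Lemma~\ref{lem:homology}, so does every closed walk, counting with multiplicity.

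Now take any antipodal path $P$, and follow it by $\tau(P)$ to form a closed walk. Since $\tau$ negates $r-b$ and exchanges the colours, the red crossing edges of $\tau(P)$ correspond to the blue crossing edges of $P$. Hence the number of red crossing edges on the closed walk equals the number of all crossing edges on $P$. This number is odd, because $r-b$ has opposite signs at the ends of $P$, a contradiction.
\end{proof}

\section{Monochromatic paths in hypercubes}

We turn to Theorem~\ref{thm:cube}, whose proof is independent of the previous section. All linear algebra is over $\F$. On the space $\F^{V(Q_n)}$, let $F_\ell$ be the permutation matrix that flips the $\ell$-th coordinate of each vertex, so that
\[
 A=F_1+\dots+F_n,\qquad T=F_1\cdots F_n.
\]
The $F_\ell$ are commuting symmetric involutions. Hence $A$ and $T$ are symmetric and commute, $T^2=I$, and $A^2=nI$. We begin with the upper bound on the rank.

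\begin{lemma}\label{lem:upper}
If $n=2k+1$, then $\rank(A+T)<2^{n-1}$.
\end{lemma}

\begin{proof}
Put $N=A+T$. Then $N^2=A^2+T^2=0$, so $\im N\subseteq\ker N$, and it suffices to show that this inclusion is strict. Let $x$ and $y$ be the indicator vectors of the sets of vertices of the form
\[
 (a_1,a_1,\dots,a_k,a_k,0)\qquad\text{and}\qquad(0,a_1,a_1,\dots,a_k,a_k),
\]
respectively. These sets share only the zero vertex, so $y^{\top}x=1$. For $1\le\ell\le k$ we have $F_{2\ell-1}x=F_{2\ell}x$, and therefore $Ax=F_nx=Tx$. Symmetrically, $Ay=F_1y=Ty$. Thus $x,y\in\ker N$. But $x\notin\im N$, since $x=Nz$ would give $y^{\top}x=(Ny)^{\top}z=0$.
\end{proof}

We state the lower bound for an arbitrary vector space, so that we can pass to quotients. In the application, $R_i$ and $B_i$ will be the coordinate projections onto the vertices with $r(v)=i$ and with $b(v)=i$.

\begin{proposition}\label{prop:lower}
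Let $A,T,R_1,\dots,R_m$ be linear operators on a finite-dimensional vector space $W$ over $\F$. Put $B_i=TR_iT$ and $D_i=AR_i+R_iA$, and suppose that, for all $i$ and $j$,
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $A^2=T^2=I$ and $AT=TA$;
 \item $R_1+\dots+R_m=I$, $R_i^2=R_i$ and $B_iR_i=0$;
 \item $B_j$ commutes with $R_i$ and with $D_i$.
\end{enumerate}
Then $\rank(A+T)\ge\frac12\dim W$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. Choose a minimal non-zero subspace $L$ that is invariant under $A$ and all the $R_j$ and $B_j$. We claim that
\begin{equation}\label{eq:claim}
 R_iL=0\quad\text{or}\quad B_iL=0\qquad\text{for each }i.
\end{equation}

Suppose that $R_iL\ne0$. Let $M$ be the span of the vectors $Cz$, where $z\in R_iL$ and $C$ is a product, possibly empty, of operators from $R_1,\dots,R_m,D_1,\dots,D_m$. Then $0\ne M\subseteq L$, and $M$ is invariant under every $R_j$ and $D_j$. It is invariant under every $B_j$, since $B_jCR_i=CR_iB_j$ by~(c). To see that it is invariant under $A$, note that
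\[
 AR_j=R_jA+D_j\qquad\text{and}\qquad AD_j=R_j+AR_jA=D_jA.
\]
For $z\in R_iL$ we have $Az=AR_iz=R_i(Az)+D_iz\in M$, and the two identities then give $ACz\in M$ by induction on the length of $C$. By minimality, $M=L$. Since $B_iCR_i=CB_iR_i=0$, we obtain $B_iL=B_iM=0$, which proves \eqref{eq:claim}.

As $R_iT=TB_i$, the claim says that each $R_i$ vanishes on $L$ or on $TL$. The $R_i$ sum to $I$, so $L\cap TL=0$. It follows that $A+T$ is injective on $L$: if $z\in L$ and $Az=Tz$, then $Tz\in L\cap TL$, so $z=0$.

The subspace $U=L\oplus TL$ is invariant under $T$, $A$ and every $R_j$, because $T^2=I$, $AT=TA$ and $R_jT=TB_j$. The induced operators on $W/U$ still satisfy (a)--(c). The rank of $A+T$ on $W$ is at least the sum of its ranks on $U$ and on $W/U$, so the induction hypothesis gives
\[
 \rank(A+T)\ge\dim L+\tfrac12\dim(W/U)=\tfrac12\dim W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube} and Corollary~\ref{cor:squares}]
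A counterexample gives labels $r$ and $b=r\circ\tau$ on $Q_n$ satisfying \eqref{eq:vertex} and \eqref{eq:edge}. If $n$ is even, extend them to $Q_{n+1}$ by ignoring the last coordinate. This preserves both conditions and the relation $b=r\circ\tau$, so we may assume that $n$ is odd. Then the matrices $A$ and $T$ of the cube satisfy~(a).

Let $R_i$ be the diagonal matrix with entry $1$ at the vertices with $r(v)=i$ and entry $0$ elsewhere. Then $B_i=TR_iT$ is the corresponding diagonal matrix for $b(v)=i$. Thus (b) follows from \eqref{eq:vertex}, and $B_j$ commutes with $R_i$. The $(u,v)$ entry of $D_i=AR_i+R_iA$ can be non-zero only if $uv$ is an edge with $r(u)\ne r(v)$. In that case $b(u)=b(v)$ by \eqref{eq:edge}, so $B_j$ has equal diagonal entries at $u$ and $v$. Hence $B_j$ commutes with $D_i$, and (c) holds.

Proposition~\ref{prop:lower} now gives $\rank(A+T)\ge2^{n-1}$, contrary to Lemma~\ref{lem:upper}.
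\end{proof}

\section{Concluding remarks}

Both arguments apply a little more widely than stated. The proof of Theorem~\ref{thm:complex} uses simple connectivity only to know that $\Delta$ is connected and $H_1(\Delta;\F)=0$. The proof of Theorem~\ref{thm:cube} works for any finite graph $G$ with an involutive automorphism, provided that the corresponding matrices satisfy $A^2=I$ and $\rank(A+T)<\frac12|V(G)|$ over $\F$.

The labels record only components, so neither proof controls the length of the path. In particular, we do not settle the conjecture of Leader and Long~\cite{LL} that the path in Theorem~\ref{thm:cube} can be taken to have length $n$. Nor do we settle the conjecture of Feder and Subi~\cite{FS} that every red--blue colouring of $Q_n$ has an antipodal path with at most one change of colour. The projections onto the red and blue components satisfy~(c) in every colouring, antipodal or not, and it is natural to ask whether this can be used for the latter problem.

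\end{document}
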